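\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Rigidity of Wasserstein spaces for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $p\in[1,\infty]$ the $L^p$-Wasserstein space over a complete connected Riemannian manifold is isometrically rigid, with exactly two exceptions: $p=2$ in the presence of a Euclidean factor, and $p=\infty$ over the real line. For $1<p<\infty$ we further classify the isometries that preserve Dirac masses over an arbitrary complete separable geodesic space. This yields the full isometry group over separable Hadamard and Banach spaces, and over finite-dimensional Alexandrov and $\mathrm{RCD}$ spaces. Finally, for $p=1$ we prove that compact intervals are the only non-branching geodesic spaces over which rigidity fails.
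\end{abstract}
\maketitle

\section{Introduction}

Let $(X,d)$ be a \emph{geodesic space}, by which we always mean a complete separable geodesic metric space with more than one point. For $1\le p<\infty$ let $\Prob_p(X)$ be the set of Borel probability measures on $X$ with finite $p$-th moment, and let $\Prob_\infty(X)$ be the set of those with compact support. These sets carry the \emph{Wasserstein distance}
\[
W_p(\mu,\nu)=\inf_{\pi}\|d\|_{L^p(\pi)},
\]
where $\pi$ runs over the \emph{plans} from $\mu$ to $\nu$, i.e.\ the measures on $X\times X$ with these marginals. The space $\Prob_p(X)$ is \emph{isometrically rigid} if each of its isometries is the push-forward $f_\#$ by some $f\in\Isom(X)$.

Kloeckner \cite{Klo} found that $\Prob_2(\E^m)$ is not rigid, since each measure may be rotated about its own barycentre. Such isometries are still \emph{shape-preserving}: every measure is congruent to its image. Over the line he also found \emph{exotic} isometries, which are not. Barycentre rotations exist more generally over spaces with a Hilbert factor \cite{GTV22,CGKS}. Following rigidity results in negative \cite{BK} and positive \cite{SR} curvature, Lenze \cite{Len} proved that, for a complete connected Riemannian manifold $M$, the space $\Prob_2(M)$ is rigid exactly when $M$ has no Euclidean de~Rham factor. He also computed its isometry group and showed that it determines $M$.

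For $p\in[1,\infty)\setminus\{2\}$, rigidity was known for special manifolds, such as Euclidean spaces \cite{GTV20,GTV22}, tori and spheres \cite{GTV23}, and, when $p>1$, compact rank one symmetric spaces \cite{SR}. We settle the question for all manifolds and all exponents.

\begin{introthm}\label{A}
Let $M$ be a complete connected Riemannian manifold and $p\in[1,\infty]$. Then $\Prob_p(M)$ fails to be isometrically rigid if and only if
\begin{enumerate}[(i)]
\item $p=2$ and $M$ splits a Euclidean factor, or
\item $p=\infty$ and $M\cong\E$.
\end{enumerate}
In the second case the isometry group is $\Isom(\E)\ltimes\operatorname{Homeo}_+([0,1])$. For every $p$, if $N$ is another such manifold and $\Prob_p(M)\cong\Prob_p(N)$, then $M\cong N$.
\end{introthm}

For $1<p<\infty$ the proof uses no smoothness, and gives new results also for $p=2$. We shall see that every geodesic space splits as $X=X_0\times H$ with a maximal, possibly trivial, Hilbert factor $H$. Products always carry the $\ell^2$ product metric.

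\begin{introthm}\label{B}
Let $1<p<\infty$ and let $X$ be any geodesic space not isometric to an interval of $\R$. The group of isometries of $\Prob_p(X)$ that map the set of Dirac masses onto itself is
\[
\Isom(X)\quad\text{if }p\ne2,\qquad\qquad \Isom(X)\ltimes O(H)\quad\text{if }p=2,
\]
where $O(H)$ acts by barycentre rotations.
\end{introthm}

It remains to recognize the Dirac masses. We say that $X$ has \emph{negligible cut loci} if it carries a $\sigma$-finite Borel measure of full support such that each point is joined to almost every point by a unique geodesic.

\begin{introthm}\label{C}
Let $1<p<\infty$ and let $X$ and $Y$ be geodesic spaces, both from the same one of the following classes:
\begin{enumerate}[(a)]
\item spaces of finite topological dimension with negligible cut loci;
\item uniquely geodesic spaces;
\item spaces in which, for all $x,y$, the point $y$ is a midpoint of $x$ and some $z$.
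\end{enumerate}
Then every isometry $\Prob_p(X)\to\Prob_p(Y)$ maps Dirac masses onto Dirac masses, and so induces an isometry $X\to Y$. Moreover, $\Prob_p(X)$ fails to be rigid if and only if $p=2$ and $X$ splits a line, and it has exotic isometries if and only if $p=2$ and $X\cong\E$.
\end{introthm}

Class (a) contains complete Riemannian and reversible Finsler manifolds, finite-dimensional Alexandrov spaces \cite{OS}, and $\mathrm{RCD}(K,N)$ spaces with $N<\infty$ \cite{GRS}. Class (b) contains all separable Hadamard spaces, so for these Kloeckner's question \cite{Klo} whether exotic isometries occur over a space other than the line has a negative answer. Class (c) contains all separable Banach spaces; see \cite{BKTV,BSTV25} for earlier results on normed spaces. Preservation of Dirac masses was known for locally compact geodesically complete spaces when $p=2$ \cite{BK}, by an argument that we adapt in case (c), and for compact non-branching spaces with a suitable reference measure \cite{SR}. We do not know whether it holds for every geodesic space when $1<p<\infty$.

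For $p=1$ it fails over $[0,1]$ \cite{GTV20}. In the absence of branching this is the only exception.

\begin{introthm}\label{D}
Let $X$ and $Y$ be non-branching geodesic spaces, neither of them a compact interval. Then every isometry $\Prob_1(X)\to\Prob_1(Y)$ is the push-forward by an isometry $X\to Y$.
\end{introthm}

For exponents $0<p<1$ rigidity holds over every complete separable metric space \cite{GTV22}. Recent results on spaces that need not be geodesic concern generic compact spaces \cite{BSTV26} and compact subsets of the line \cite{Stro}.

\vspace{0.5em}

\noindent\textbf{Structure of the paper.}
Section~2 collects facts on optimal transport. In Section~3 we recognize Dirac masses by comparing convex combinations of measures before and after applying an isometry. As in \cite{Klo,Len}, we then turn to discrete measures. In place of the tangent cones, orbifold coverings and de~Rham decomposition of \cite{Len}, we need only measures with two atoms. Section~4 shows that these are preserved, by studying the pairs of measures between which every plan is optimal. In Section~5 we embed $X$ in an affine space on which $d^p$ is a quadratic form. A non-trivial isometry fixing the Dirac masses then produces a translation of $X$, which forces $p=2$ and a splitting. This proves Theorems~\ref{B} and~\ref{C}. Section~6 treats $p=1$ and $p=\infty$, and completes the proof of Theorem~\ref{A}.

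\section{Preliminaries}

Isometries are surjective. Geodesics are minimizing, have constant speed, and are parametrized on $[0,1]$ unless stated otherwise. Until the end of Section~5 we fix $1<p<\infty$ and write $c:=d^p$.

\subsection{Optimal transport and geodesics}

We use the following standard facts; see \cite[Chapters 4--6]{Vil}. Finitely supported measures are dense in $\Prob_p(X)$, and $W_p^p$ is jointly convex. Optimal plans exist, and their supports are \emph{cyclically monotone}: permuting the second entries of finitely many pairs never lowers their total cost. For each non-empty cyclically monotone set $\Gamma$ there is a Borel function $\varphi:X\to[-\infty,\infty)$ such that, for all $(u,x)\in\Gamma$, the value $\varphi(u)$ is finite and
\begin{equation}\label{rock}
c(u,x)-\varphi(u)\le c(u',x)-\varphi(u')\qquad\text{for all }u'\in X.
\end{equation}

Write $e_t(\gamma)=\gamma_t$. An \emph{optimal geodesic plan} is a probability measure $\Lambda$ on the geodesics of $X$ such that $(e_0,e_1)_\#\Lambda$ is an optimal plan between elements of $\Prob_p(X)$. The geodesics of $\Prob_p(X)$ are exactly the curves $(e_t)_\#\Lambda$ \cite{Lis}, and by measurable selection every optimal plan comes from some $\Lambda$. In particular, if $y$ is joined to $\sigma$-almost every point by a unique geodesic, then there is only one geodesic from $\delta_y$ to $\sigma$.

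\begin{lemma}\label{length}
If two optimal geodesic plans induce the same geodesic, then the pair $(\gamma_0,d(\gamma_0,\gamma_1))$ has the same law under both.
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$ and couple the two plans so that the random geodesics $\gamma,\gamma'$, of lengths $\ell,\ell'$, satisfy $\gamma_t=\gamma'_t$. The average of the two endpoint plans is optimal, so almost surely
\[
\ell^p+\ell'^p\le c(\gamma_0,\gamma'_1)+c(\gamma'_0,\gamma_1)
\le(t\ell+(1-t)\ell')^p+(t\ell'+(1-t)\ell)^p.
\]
Strict convexity gives $\ell=\ell'$. Thus the laws of $(\gamma_t,\ell)$ agree, and we let $t\to0$.
\end{proof}

\subsection{Potentials and orthogonality}

As in \cite{GTV22}, the \emph{potential} of $\mu$ is
\[
U_\mu(x):=W_p^p(\delta_x,\mu)=\int c(x,\cdot)\,d\mu.
\]
We also set $h_{xy}:=c(x,\cdot)-c(y,\cdot)=-h_{yx}$. Along a unit speed geodesic ending at $y$, the function $d(x,\cdot)-d(y,\cdot)$ is non-decreasing, and $h_{xy}$ has derivative at least $p\,(d^{p-1}(y,\cdot)-d^{p-1}(x,\cdot))$ almost everywhere. Consequently:
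\begin{enumerate}
\item[(M)] Along a geodesic ending at $y$, the function $h_{xy}$ increases strictly while it is negative, and once non-negative it remains so.
\end{enumerate}
In particular $\{h_{xy}\ge0\}$ and $\{h_{xy}\le0\}$ are connected, and the level sets of $h_{xy}$ at non-zero values are nowhere dense.

A \emph{two-point measure} is one of the form
\[
[x,y]_a:=(1-a)\delta_x+a\delta_y,\qquad x\ne y,\quad 0<a<1.
\]
An optimal plan from $\mu$ to $[x,y]_a$ sends to $y$ the mass $a$ on which $h_{xy}$ is largest. So, if $Q$ is the quantile function of $(h_{xy})_\#\mu$, then
\begin{equation}\label{quantile}
W_p^p(\mu,[x,y]_a)=U_\mu(x)-\int_{1-a}^1Q(s)\,ds.
\end{equation}

Finally, put
\[
C(\mu,\nu):=\int U_\mu\,d\nu-W_p^p(\mu,\nu)\ \ge0,
\]
and write $\mu\perp\nu$ if $C(\mu,\nu)=0$, that is, if the product plan is optimal. By cyclical monotonicity this implies that $h_{xy}$ is constant on $\supp\nu$ for all $x,y\in\supp\mu$. The latter condition says that $c(x,z)=U_\nu(x)+g(z)$ on $\supp\mu\times\supp\nu$ for some function $g$. It makes every plan optimal, and is therefore equivalent to $\mu\perp\nu$.

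\section{Preservation of Dirac masses}

Let $\Phi:\Prob_p(X)\to\Prob_p(Y)$ be an isometry. Set
\[
\alpha_x:=\Phi(\delta_x),\qquad\beta_y:=\Phi^{-1}(\delta_y),\qquad S:=\bigcup_{y\in Y}\supp\beta_y.
\]
For a finitely supported measure $\nu=\sum a_i\delta_{x_i}$ on $X$ define
\[
T\nu:=\Phi^{-1}\Big(\sum a_i\alpha_{x_i}\Big).
\]

\begin{lemma}\label{mix}
We have $T\nu\perp\beta_y$ for every $y\in Y$, and $U_{T\nu}=U_\nu$ on $S$.
\end{lemma}

\begin{proof}
Convexity of $W_p^p$ on $\Prob_p(Y)$ gives $U_{T\nu}\le U_\nu$. Since $W_p^p(\delta_y,\cdot)$ is affine,
\[
\int U_\nu\,d\beta_y=\sum a_iW_p^p(\delta_y,\alpha_{x_i})=W_p^p(\beta_y,T\nu)
\le\int U_{T\nu}\,d\beta_y\le\int U_\nu\,d\beta_y.
\]
Both inequalities are therefore equalities, and potentials are continuous.
\end{proof}

\begin{lemma}\label{convex}
Suppose that $Y$ has negligible cut loci and that some $\beta_{y_0}$ is not a Dirac mass. Then every $T\nu$ is a Dirac mass. In other words, $\{\alpha_x:x\in X\}$ is a convex set of measures.
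\end{lemma}

\begin{proof}
Replacing $\nu$ if necessary by $(1-\epsilon)\nu+\epsilon\delta_u$, with $u\in\supp\beta_{y_0}$ and $\epsilon\to0$, we may assume that $U_\nu$ is non-constant on $\supp\beta_{y_0}$. It is then non-constant on $\supp\beta_y$ for all $y$ near $y_0$. The set of pairs joined by several geodesics is analytic, hence universally measurable. By Fubini's theorem we can thus choose such a $y$ which is joined to $\Phi(T\nu)$-almost every point by a unique geodesic. Then there is only one geodesic from $T\nu$ to $\beta_y$.

By Lemma~\ref{mix}, every plan from $T\nu$ to $\beta_y$ is optimal, and $c(z,u)=g(z)+U_\nu(u)$ on the product of the supports. By Lemma~\ref{length}, the law of $(z,U_\nu(u))$ is the same under all these plans. As $U_\nu(u)$ is not almost surely constant, $z$ must be.
\end{proof}

\begin{proposition}\label{dirac}
If $X$ and $Y$ are as in Theorem~\ref{C}, then all $\alpha_x$ and $\beta_y$ are Dirac masses.
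\end{proposition}

\begin{proof}
\emph{Class (c).} Following \cite{BK}, we characterize Dirac masses by extending geodesics: $\mu$ is a Dirac mass if and only if every $\sigma$ is a midpoint of $\mu$ and some $\sigma'$. For $\mu=\delta_x$, push $\sigma$ forward by a measurable choice of the point $z$ in (c). Conversely, let $\mu$ not be a Dirac mass, let $u\in\supp\mu$, and suppose that $\delta_u$ is a midpoint of $\mu$ and $\sigma'$. Put $r=W_p(\mu,\delta_u)>0$. For independent random points $\xi,\eta$ with laws $\mu,\sigma'$ we have
\[
2r\le\|d(\xi,u)+d(u,\eta)\|_p\le2r.
\]
Hence $d(\xi,u)=d(u,\eta)$ almost surely. By independence $d(\xi,u)=r$ almost surely, which contradicts $u\in\supp\mu$.

\emph{Classes (a) and (b).} Here both spaces have negligible cut loci. Suppose the claim fails. A convex set with more than one element contains measures that are not Dirac masses. So Lemma~\ref{convex} applies to both $\Phi$ and $\Phi^{-1}$. Thus $\mathcal B:=\{\beta_y:y\in Y\}$ is convex, and $T\nu=\delta_{b(\nu)}$ for a map $b$, which is $1$-Lipschitz by convexity of $W_p^p$. By Lemma~\ref{mix},
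\begin{equation}\label{affine}
c(u,b(\nu))=\int c(u,\cdot)\,d\nu\qquad\text{for }u\in S.
\end{equation}

Choose distinct points $v_0,v_1$ in the support of some $\alpha_x$, join them by a geodesic $(v_t)$, and write $\beta_{v_t}=(e_t)_\#\Lambda$. Lemma~\ref{mix} for $\Phi^{-1}$ says that $W_p^p(\beta_{v_i},\cdot)$ is affine on $\mathcal B$ for $i=0,1$. Finite averages of the optimal plans $(e_i,e_t)_\#\Lambda$, $t\in[0,1]$, are therefore optimal. Hence each of the sets
\[
\Gamma_i:=\{(\gamma_i,\gamma_t):\gamma\in\supp\Lambda,\ t\in[0,1]\},\qquad i=0,1,
\]
is cyclically monotone, as is its closure.

In class (a), the convex set $\mathcal B$ is homeomorphic to $Y$ and so spans a finite-dimensional space of measures. Hence $\beta_{v_t}\to\beta_{v_0}$ in total variation as $t\to0$. On the other hand, let $\gamma\in\supp\Lambda$ be non-constant and $0<t<1$. If $\gamma_t$ were in $\supp\beta_{v_0}$, the pairs $(\gamma_0,\gamma_1),(\gamma_t,\gamma_t)\in\overline{\Gamma_0}$ would give $1\le t^p+(1-t)^p$. So $\beta_{v_t}$ gives a fixed positive mass to the complement of $\supp\beta_{v_0}$, a contradiction.

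In class (b), each element of $\mathcal B$ is joined to each measure by a unique geodesic. We show that this fails for $\beta:=\frac12(\beta_{v_0}+\beta_{v_1})$. Let $\varphi_i$ satisfy \eqref{rock} for $\Gamma_i$. By Lusin's theorem there is a compact set $G\subset\supp\Lambda$ of positive measure, consisting of non-constant geodesics, on which both functions $\gamma\mapsto\varphi_i(\gamma_i)$ are continuous. After shrinking $G$ and adding a constant to $\varphi_1$, we have $e_0(G)\cap e_1(G)=\emptyset$ and
\[
|\varphi_0(\gamma_0)-\varphi_1(\gamma_1)|<c(\gamma_0,\gamma_1)\qquad\text{on }G.
\]
For $\gamma\in G$, the function $h_{\gamma_0\gamma_1}$ takes the value $\varphi_0(\gamma_0)-\varphi_1(\gamma_1)$ at exactly one point $x_\gamma=\gamma_s$ and, by \eqref{affine}, at exactly one point $x'_\gamma=b([\gamma_0,\gamma_1]_a)$, with $s,a\in(0,1)$. The sum $c(\gamma_0,\cdot)+c(\gamma_1,\cdot)$ equals $c(\gamma_0,\gamma_1)$ at $x'_\gamma$ and is smaller at $x_\gamma$. Therefore
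\begin{equation}\label{cheaper}
c(\gamma_0,x_\gamma)<c(\gamma_0,x'_\gamma).
\end{equation}
These points depend continuously on $\gamma$, so they form a compact set $K$. Define the continuous function
\[
\psi(x):=\min\{c(\eta_i,x)-\varphi_i(\eta_i):\eta\in G,\ i=0,1\}.
\]
At $x_\gamma$ the minimum is attained by $\eta=\gamma$ for both values of $i$, by \eqref{rock} and the choice of $x_\gamma$. The same holds at $x'_\gamma$: average \eqref{rock} over $x\in\{\gamma_0,\gamma_1\}$ and use \eqref{affine}. Thus for $u\in\{\gamma_0,\gamma_1\}$ both $x_\gamma$ and $x'_\gamma$ minimize $c(u,\cdot)-\psi$ on $K$.

Any plan that sends each point $u$ to minimizers of $c(u,\cdot)-\psi$ on $K$ is optimal. Transport the part $\frac12\int_G(\delta_{\gamma_0}+\delta_{\gamma_1})\,d\Lambda$ of $\beta$ either by $\gamma_0\mapsto x_\gamma$, $\gamma_1\mapsto x'_\gamma$, or by $\gamma_0\mapsto x'_\gamma$, $\gamma_1\mapsto x_\gamma$. Transport the rest by one fixed measurable choice of minimizers. We get two optimal plans with the same marginals. By \eqref{cheaper} they have different costs over $e_0(G)$, so by Lemma~\ref{length} they induce different geodesics.
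\end{proof}

\section{Preservation of two-point measures}

In this section $X$ is any geodesic space, and $\Phi$ is an isometry of $\Prob_p(X)$ fixing every Dirac mass. Then $U_{\Phi\mu}=U_\mu$, and so
\[
\int U_{\Phi\mu}\,d\Phi\nu=\int U_\mu\,d\Phi\nu=\int U_{\Phi\nu}\,d\mu=\int U_\nu\,d\mu.
\]
Hence $\Phi$ preserves $C$ and the relation $\perp$. We first determine what $\perp$ detects.

\begin{lemma}\label{monotone}
Let $f:X\to\R$ be continuous, let $x\ne y$, and suppose that $h_{xy}=F\circ f$ for some function $F$. Then $F$ is strictly monotone on $f(X)$.
\end{lemma}

\begin{proof}
On a geodesic from $x$ to $y$ the function $h_{xy}$ increases strictly. So $f$ is injective there, say increasing, and $F$ increases strictly on $[f(x),f(y)]$, with a zero $s_0$ in the interior. By (M), the sets $\{F\ge0\}$ and $\{F\le0\}$ are intervals. Thus $F<0$ to the left of $s_0$ and $F>0$ to its right.

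If $f(q)<s_0$, follow a geodesic from $q$ to $y$ up to the first zero of $h_{xy}$. Along this path $h_{xy}$ increases strictly, so $f$ is injective and runs monotonically from $f(q)$ to $s_0$. Hence $F$ increases strictly on $[f(q),s_0]$. The other side is symmetric.
\end{proof}

Call $\mu$ \emph{straight} if it is not a Dirac mass and the functions $h_{xy}$, for distinct $x,y\in\supp\mu$, all have the same level sets. Any of these functions is a \emph{height} of $\mu$. A height is injective on $\supp\mu$ and thereby orders it. Two straight measures are \emph{parallel} if their heights have the same level sets.

Let $\mu^\perp:=\{\nu:\nu\perp\mu\}$. If $\mu$ is straight, this is the set of measures carried by a single level set of its height. By Lemma~\ref{monotone}, $\mu^\perp$ is then maximal among the sets $\sigma^\perp$ with $\sigma$ not a Dirac mass. Conversely, maximality forces $\mu^\perp=[x,y]_{1/2}^\perp$ for all distinct $x,y\in\supp\mu$, so that $\mu$ is straight. Therefore $\Phi$ and $\Phi^{-1}$ preserve straightness and parallelism.

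\begin{lemma}\label{collinear}
If $u_1<u_2<u_3$ lie in the support of a straight measure, then every geodesic from $u_1$ to $u_3$ passes through $u_2$. In particular the support is isometric to a closed subset of $\R$.
\end{lemma}

\begin{proof}
Such a geodesic contains a point $z$ of the same height as $u_2$. For $i=1,3$, the equality $h_{u_iu_2}(z)=h_{u_iu_2}(u_2)$ reads $c(u_i,z)=c(u_i,u_2)+c(u_2,z)$. If $z\neq u_2$, this gives $d(u_1,u_3)>d(u_1,u_2)+d(u_2,u_3)$.
\end{proof}

\begin{theorem}\label{twopoint}
The isometry $\Phi$ maps the set of two-point measures onto itself.
\end{theorem}

\begin{proof}
Fix $\mu=[x,y]_a$. Let $\mathcal E$ be the set of measures $[x',y']_a$ parallel to $\mu$, and let $\mathcal F:=\Phi(\mathcal E)$. The members of $\mathcal F$ are straight and mutually parallel; we order their supports by a height $\tau$ of $\Phi\mu$. Suppose that $\supp\Phi\mu$ contains three points $u_1<u_2<u_3$. It suffices to derive a contradiction, since the argument also applies to $\Phi^{-1}$.

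\emph{Step 1: $\mathcal F$ is closed under truncation.} Let $\sigma\in\mathcal F$, and let $m\in\supp\sigma$ be neither the least nor the greatest point. Let $\sigma_-$ and $\sigma_+$ be the images of $\sigma$ under $u\mapsto\min(u,m)$ and $u\mapsto\max(u,m)$. We claim that $\sigma_\pm\in\mathcal F$.

For $u<u'$ in $\supp\sigma$, the function $h_{uu'}$ is a strictly increasing function of $\tau$, by Lemma~\ref{monotone}. Consider plans from a measure carried by $\supp\sigma$ to an arbitrary $\nu$. Under an optimal one, cyclical monotonicity forces $\tau(u)$ and $\tau(z)$ to be monotonically coupled. The monotone coupling of two laws on $\R$ is unique, and $c(u,z)-c(m,z)$ depends only on $(\tau(u),\tau(z))$. So, conversely, every plan coupling the heights monotonically is optimal. Truncation preserves this property, and therefore
\[
W_p^p(\sigma,\cdot)+W_p^p(\delta_m,\cdot)=W_p^p(\sigma_-,\cdot)+W_p^p(\sigma_+,\cdot).
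\]
The same identity holds for $\Phi^{-1}\sigma$ and $\Phi^{-1}\sigma_\pm$. By \eqref{quantile}, the quantile functions of $h_{xy}$ under these three measures satisfy $Q+h_{xy}(m)=Q_-+Q_+$. All are non-decreasing, and $Q$ is constant apart from one jump, at $a$ or $1-a$. Hence the same is true of $Q_\pm$. The measures $\Phi^{-1}\sigma_\pm$ are straight and parallel to $\mu$, so $h_{xy}$ is injective on their supports. Thus they lie in $\mathcal E$.

\emph{Step 2: there is a unique segment $I$ from $u_1$ to $u_3$, and every measure on $I$ other than a Dirac mass is straight and parallel to $\Phi\mu$.} Let $\theta:=d(u_1,u_2)/d(u_1,u_3)$. By a \emph{$\theta$-point} of $(u,u')$ we mean the point at time $\theta$ on some geodesic from $u$ to $u'$. Call a pair of distinct points \emph{divisible} if it lies, together with a $\theta$-point, in the support of a member of $\mathcal F$. By Lemma~\ref{collinear}, $(u_1,u_3)$ is divisible, and a divisible pair has only one $\theta$-point.

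Let $(u,u')$ be divisible, with $\theta$-point $u''$ and measure $\sigma\in\mathcal F$. Join $\delta_u$ to $\Phi^{-1}\sigma$ by a geodesic that uses one trajectory for each of the two atoms. Let $\sigma'$ be the image under $\Phi$ of its point at time $\theta$. Then $\sigma'$ is straight or a Dirac mass, so closed bounded subsets of its support are compact. It lies at time $\theta$ on a geodesic from $\delta_u$ to $\sigma$. Hence $\supp\sigma'$ contains a $\theta$-point of $(u,q)$ for every $q\in\supp\sigma$. In particular it contains $u$, $u''$ and a $\theta$-point of $(u,u'')$. Thus $\sigma'$ is parallel to $\sigma$, so $\sigma'\in\mathcal F$ and $(u,u'')$ is divisible. Starting from $\delta_{u'}$ and using time $1-\theta$ shows that $(u'',u')$ is divisible too.

Repeated subdivision fixes a geodesic from $u_1$ to $u_3$ at a dense set of times, which proves uniqueness. For consecutive subdivision points $u,u'$, the function $h_{uu'}$ is a function of $\tau$. By summation and continuity this holds for all $u,u'\in I$, and Lemma~\ref{monotone} gives the claim.

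\emph{Step 3: counting.} Identify $I$ with an interval. By Step~1 some $\sigma\in\mathcal F$ is carried by $I$ and has $u_1,u_2,u_3$ in its support, and its truncations $\sigma_\pm$ at $u_2$ also lie in $\mathcal F$. No two of these three measures differ by an increasing affine map. Indeed, the derivative of the quantile function of $\sigma$ is the sum of those for $\sigma_-$ and $\sigma_+$, which are non-zero measures carried by $(0,s]$ and $[s,1)$ for some $s$. Any proportionality would concentrate all three at $s$, leaving $\sigma$ with only two support points.

For $r\in I$, the only geodesic from $\delta_r$ to a measure on $I$ is given by the homotheties with centre $r$. As in Step~2, the homotheties of ratio in $(0,1)$ therefore map members of $\mathcal F$ carried by $I$ to members of $\mathcal F$. Applying suitable ones to $\sigma$ and $\sigma_\pm$, we obtain three distinct members of $\mathcal F$ whose potentials on $I$ are minimal at the midpoint $q$ of $I$, with the same minimum value. These are also minima over $X$, because $I$ is a $1$-Lipschitz retract of $X$.

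Their preimages $[x_j,y_j]_a\in\mathcal E$, $j=1,2,3$, have the same potentials as they do. A minimum point of $(1-a)c(x_j,\cdot)+a\,c(y_j,\cdot)$ lies between $x_j$ and $y_j$ and divides their distance in a ratio depending only on $a$ and $p$. Hence $d(x_j,q)$ and $d(q,y_j)$ do not depend on $j$. By Lemma~\ref{monotone}, two of the three functions $h_j:=h_{x_jy_j}$, say $h_1$ and $h_2$, are increasing functions of each other. Now $d(x_1,y_2)\le d(x_1,q)+d(q,y_2)=d(x_1,y_1)$, and symmetrically, so
\[
h_1(y_2)\le h_1(y_1)-c(y_1,y_2),\qquad h_2(y_1)\le h_2(y_2)-c(y_1,y_2).
\]
This forces $y_1=y_2$. Likewise $x_1=x_2$, although the measures are distinct.
\end{proof}

\begin{lemma}\label{determine}
If $\Phi$ fixes every two-point measure, then $\Phi=\Id$.
\end{lemma}

\begin{proof}
Let $\mu$ be finitely supported. By \eqref{quantile}, each $h_{xy}$ has the same law under $\mu$ and $\Phi\mu$. Fix $y\in X$. For $u\ne y$, the equation $h_{xy}(u)=h_{xy}(y)$ is equivalent to $h_{uy}(x)=c(u,y)$, which by (M) holds only for a nowhere dense set of $x$. So we can choose $x\ne y$ for which it fails at all atoms $u\ne y$ of $\mu$. Comparing the supports of the two laws shows that $y\notin\supp\mu$ implies $y\notin\supp\Phi\mu$. Thus $\supp\Phi\mu\subset\supp\mu$, and comparing the masses of the value $h_{xy}(y)$ now gives $\Phi\mu(\{y\})=\mu(\{y\})$. The claim follows by density.
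\end{proof}

\section{Translations and the proofs of Theorems B and C}

On finitely supported signed measures of total mass zero, consider the symmetric bilinear form
\[
\ip{\xi}{\eta}:=-\frac12\iint c\,d\xi\,d\eta.
\]
Let $V$ be the quotient by its radical. The form is non-degenerate on $V$, though in general indefinite. The finitely supported signed measures of mass one, modulo the same radical, form an affine space over $V$. Writing $x$ for the class of $\delta_x$, we have
\[
\ip{y-x}{y-x}=c(x,y),\qquad 2\ip{y-x}{z'-z}=h_{xy}(z')-h_{xy}(z).
\]
Thus $X$ is a subset of this affine space, its differences span $V$, and $x\mapsto\ip{x-o}{v}$ is continuous for all $o\in X$ and $v\in V$. Define the group of \emph{translations}
\[
H:=\{w\in V:X+w=X\}.
\]

\begin{proposition}\label{split}
If $p\ne2$, then $H=0$. If $p=2$, then $H$ is a Hilbert space, $V=H^\perp\oplus H$, and $X$ splits as $X_0\times H$. This Hilbert factor is maximal.
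\end{proposition}

\begin{proof}
Let $0\ne w\in H$. The distance $d(x,x+w)$ does not depend on $x$, and we scale the metric so that it is $1$. Let $\gamma$ be a geodesic from $x$ to $x+w$, let $s\le t$, and put $r=t-s$. The triangle inequality through $x+w$ gives $d(\gamma_t,\gamma_s+w)\le1-r$, and equality holds because $d(\gamma_s,\gamma_s+w)=1$. Expanding $c(\gamma_t,\gamma_s+w)$ yields
\[
2\ip{w}{\gamma_t-\gamma_s}=1+r^p-(1-r)^p.
\]
The right-hand side is therefore additive in $r$, hence linear. Its second derivative vanishes identically only if $p=2$.

Let $p=2$. Then $\ip{w}{\gamma_t-x}=t$, so $\xi_t:=\gamma_t-x-tw$ is orthogonal to $w$ and to itself. Fix $y\in X$ and put $\lambda=\ip{y-x}{w}$. For integers $n$,
\[
d^2(y+nw,\gamma_t)=(n+\lambda-t)^2+\kappa_t,\qquad
\kappa_t:=d^2(x,y)-\lambda^2-2\ip{y-x}{\xi_t}.
\]
As $n\to\infty$ we get
\[
d(y+nw,\gamma_t)+t=n+\lambda+\frac{\kappa_t}{2n}+O(n^{-2}).
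\]
The left-hand side is non-decreasing in $t$, hence so is $\kappa_t$. Since $\xi_0=\xi_1=0$, it follows that $\ip{y-x}{\xi_t}=0$ for all $y$, and so $\xi_t=0$. Thus $x+tw\in X$ for all $x\in X$ and $t\in[0,1]$. This shows that $H$ is a linear subspace, on which the form is positive definite.

If $(w_n)$ is a Cauchy sequence in $H$, then $x+w_n$ converges to some $x'\in X$, and $\ip{x'-x}{v}=\lim\ip{w_n}{v}$ for all $v\in V$. So $w:=x'-x$ does not depend on $x$. Arguing likewise with $-w_n$ gives $w\in H$, and $w_n\to w$. Hence $H$ is complete.

Fix $o\in X$. For $x\in X$ the functional $\ip{x-o}{\cdot}$ is bounded on $H$, because $d^2(x,o+w)\ge0$. Let $\pi(x)\in H$ represent it, and put $X_0:=\pi^{-1}(0)$. Then $x\mapsto(x-\pi(x),\pi(x))$ is an isometry onto $X_0\times H$, and $V=H^\perp\oplus H$. Finally, in any splitting $X=X'\times H'$ with $H'$ a Hilbert space, the vector $(x',k+k')-(x',k)\in V$ depends only on $k'$ and so lies in $H$. This is the asserted maximality.
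\end{proof}

For $p=2$ and $R\in O(H)$, the \emph{barycentre rotation} $\Psi_R$ of \cite{Klo,CGKS} pushes $\mu$ forward by
\[
(x_0,k)\mapsto(x_0,\bar\mu+R(k-\bar\mu)),
\]
where $\bar\mu$ is the mean of the $H$-marginal of $\mu$. The $H$-part of the cost of a plan from $\mu$ to $\nu$ is $|\bar\mu-\bar\nu|^2$ plus the cost between the centred variables. Hence $\Psi_R$ is an isometry. It fixes all Dirac masses, and $R\mapsto\Psi_R$ is an injective homomorphism.

\begin{proof}[Proof of Theorem~\ref{B}]
After composing with a push-forward, we may assume that the isometry $\Phi$ fixes every Dirac mass. We must show that $\Phi=\Id$ if $p\ne2$, and that $\Phi$ is a barycentre rotation if $p=2$.

Consider two-point measures $[x,y]_a$ and $[z,z']_b$ with $a,b\le\frac12$ and \emph{difference vectors} $v=y-x$ and $w=z'-z$. A plan between them is determined by the mass $s\in[0,\min(a,b)]$ of $(y,z')$, and its cost is that of the product plan minus $2(s-ab)\ip vw$. In terms of positive and negative parts, therefore,
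\begin{equation}\label{cov}
\tfrac12\,C([x,y]_a,[z,z']_b)=(\min(a,b)-ab)\ip vw^++ab\,\ip vw^-.
\end{equation}

\emph{Step 1: weights are preserved.} As in \cite{Len}, the line is excluded through the connectedness of a configuration space. By a theorem of Eilenberg \cite{Eil}, a connected space whose square is disconnected by the diagonal carries a linear order with open rays. In a geodesic space with such an order, $x<y<z$ forces $y$ onto every geodesic from $x$ to $z$, so the space is an interval. Hence the pairs of distinct points of $X$ form a connected open subset of $X^2$, any two points of which are joined in it by a Lipschitz path.

Locally on the set of two-point measures, the smaller weight changes by at most a constant times $W_p^p$. Since $p>1$, it is constant along Lipschitz paths in this set. Its level sets are thus exactly the Lipschitz path components. By Theorem~\ref{twopoint}, $\Phi$ transforms the smaller weight by a continuous bijection $\phi$ of $(0,\frac12]$, and necessarily $\phi(\frac12)=\frac12$.

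Fix $x\neq y$ and write $\Phi[x,y]_a=[x_a,y_a]_{\phi(a)}$, $v=y-x$ and $v_a=y_a-x_a$. Apply \eqref{cov} with a measure of weights $\frac12,\frac12$ and difference vector $w$, whose image has difference vector $w'$. Since $\Phi$ preserves $C$,
\[
\phi(a)\,|\ip{v_a}{w'}|=a\,|\ip vw|=a\,|\ip{v_{1/2}}{w'}|.
\]
Here $w'$ ranges, up to sign, over all differences of distinct points. Two real functions on $X$ with the same absolute increments agree up to a sign and an additive constant. So $\phi(a)v_a=\pm a\,v_{1/2}$. Invariance of $C(\mu,\mu)$ gives
\[
\phi(a)(1-\phi(a))\ip{v_a}{v_a}=a(1-a)\ip vv,\qquad \ip{v_{1/2}}{v_{1/2}}=\ip vv.
\]
Together these imply $(1-\phi(a))/\phi(a)=(1-a)/a$. Hence $\phi(a)=a$ and $v_a=\pm v_{1/2}$. By continuity, $v':=v_a$ does not depend on $a\in(0,\frac12)$.

\emph{Step 2: linearization.} Take $a=b<\frac12$ in \eqref{cov}. It shows that $(1-a)\ip vw^++a\ip vw^-$ is unchanged when $v,w$ are replaced by the corresponding vectors $v',w'$. As $a$ is arbitrary, $\ip{v'}{w'}=\ip vw$. The vectors $w'$ span $V$, and the form is non-degenerate. So $v\mapsto v'$ extends to a well-defined linear bijection $R$ of $V$ preserving the form.

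Finitely supported measures with equal potentials define the same point of the affine space. Thus $x_a+aRv=x+av$, that is,
\begin{equation}\label{atoms}
x_a=x+a(v-Rv),\qquad y_a=x+Rv+a(v-Rv)\qquad(0<a<\tfrac12).
\end{equation}
In particular $c(y_a,y_b)$ is a constant multiple of $(a-b)^2$. By completeness $y_a$ converges in $X$ as $a\to0$, and pairing with elements of $V$ identifies the limit as $x+Rv$. Hence the affine map $r_x(y):=x+R(y-x)$ sends $X$ into $X$. The same argument for $\Phi^{-1}$, whose linear map is $R^{-1}$, shows that $r_x(X)=X$. Since $r_x\circ r_z^{-1}$ is the translation by $(\Id-R)(x-z)$, we conclude that
\[
(\Id-R)V\subset H.
\]

\emph{Step 3: conclusion.} If $p\ne2$, Proposition~\ref{split} gives $R=\Id$. By \eqref{atoms} and continuity $\Phi$ fixes all two-point measures, so $\Phi=\Id$ by Lemma~\ref{determine}.

If $p=2$, both $\Id-R$ and $\Id-R^{-1}$ take values in $H$. Hence $R$ preserves $H$ and $H^\perp$, and $(\Id-R)H^\perp\subset H\cap H^\perp=0$. Now \eqref{atoms} says that $\Phi$ agrees with $\Psi_{R|_H}$ on two-point measures. Lemma~\ref{determine} gives $\Phi=\Psi_{R|_H}$.
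\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The first assertion is Proposition~\ref{dirac}. If $X$ is not an interval, the rest follows from Theorem~\ref{B}, since barycentre rotations are shape-preserving. For intervals it is known: when $1<p<\infty$, rigidity holds over compact intervals \cite{GTV20}, over the ray \cite{CGKS}, and over the line if $p\ne2$ \cite{GTV20}, while $\Prob_2(\E)$ has exotic isometries \cite{Klo}.
\end{proof}

\section{The endpoint exponents and the proofs of Theorems A and D}

\subsection{The exponent $p=1$}

A geodesic space is \emph{non-branching} if two geodesics that agree on an initial interval coincide. In any metric space put
\[
I(x,y):=\{z:d(x,z)+d(z,y)=d(x,y)\}.
\]
Call $z$ a \emph{fork} if there are $x_1,x_2,x_3\ne z$ with $z\in I(x_i,x_j)$ for all $i\ne j$. A non-branching space has no forks. Call a point an \emph{end} if it is interior to no non-constant geodesic.

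\begin{lemma}\label{fork}
Let $X$ be non-branching. No Dirac mass is a fork of $\Prob_1(X)$. Any other measure that is not a fork is a two-point measure whose atoms are ends.
\end{lemma}

\begin{proof}
If $\delta_z\in I(\nu,\nu')$, the product plan shows that $z\in I(x,x')$ for all $x\in\supp\nu$ and $x'\in\supp\nu'$. So if $\delta_z$ were a fork, $z$ would be one.

Suppose that $\supp\mu$ contains three points $x_i$. Take $r$ small and points $z_i$ with $0<d(x_i,z_i)<r$. Let $\nu_i$ arise from $\mu$ by collapsing $B_r(z_i)$ to $z_i$, and put $f_i=(r-d(z_i,\cdot))^+$. Then $W_1(\mu,\nu_i)=\int f_i\,d(\nu_i-\mu)>0$. Integrating the $1$-Lipschitz function $f_i-f_j$ against $\nu_i-\nu_j$ shows that $\mu\in I(\nu_i,\nu_j)$. Thus $\mu$ is a fork.

If $\mu=[x,y]_a$ and $x$ is interior to a geodesic, move $x$ slightly in either direction along it, or move $y$ slightly. These three measures again exhibit $\mu$ as a fork.
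\end{proof}

The next lemma is a form of a known fact on Lipschitz-free spaces \cite{AP}. The test function goes back to \cite{IKW}.

\begin{lemma}\label{between}
If $\mu_1-\mu_0=a(\delta_y-\delta_x)$ with $a>0$ and $x\ne y$, and $\sigma\in I(\mu_0,\mu_1)$ in $\Prob_1(X)$, then $\sigma=\mu_0$ outside $I(x,y)$.
\end{lemma}

\begin{proof}
Put $D=d(x,y)$ and $s=d(x,\cdot)+d(y,\cdot)$. Every $1$-Lipschitz function $f$ with $f(y)-f(x)=D$ satisfies $\int f\,d(\mu_1-\mu_0)=W_1(\mu_0,\mu_1)$, and hence $\int f\,d(\sigma-\mu_0)=W_1(\mu_0,\sigma)$. The function $f_0=D\,d(x,\cdot)/s$ has pointwise Lipschitz constant at most $D/s$. Let $g$ be a bounded Lipschitz function vanishing on $\{s\le D+\delta\}$ for some $\delta>0$. Since $X$ is geodesic, both $f_0$ and $f_0+\epsilon g$ are admissible choices of $f$ for small $\epsilon$. So $\int g\,d(\sigma-\mu_0)=0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
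We first note that a non-branching geodesic space in which some ball embeds isometrically in $\R$ is an interval or a circle. Indeed, from a suitable point of that ball geodesics leave in just two directions. The space is then the union of two maximal segments or rays, which by non-branching can meet again only at a common endpoint.

Let $\Phi:\Prob_1(X)\to\Prob_1(Y)$ be an isometry, and suppose that $\Phi\delta_q$ is not a Dirac mass. By Lemma~\ref{fork}, a short geodesic issuing from $q$ is mapped to a geodesic $(\mu_t)$ of two-point measures whose atoms are ends. Gluing optimal plans shows that each atom of $\mu_t$ lies between an atom of $\mu_0$ and an atom of $\mu_1$. Being an end, it is one of these finitely many points, so by continuity the atoms do not move. Hence a ball about $q$ embeds in $\R$, and $X$ is an interval or a circle.

The space $Y$ has two ends and is not a compact interval, so it is neither an interval nor a circle. By the preceding argument $\Phi^{-1}$ maps all Dirac masses to Dirac masses. But then $Y$ embeds in $X$ and is an interval or a circle after all. This contradiction and its symmetric counterpart show that $\Phi$ induces an isometry $X\to Y$.

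We may now assume that $X=Y$ and that $\Phi$ fixes all Dirac masses. We show by induction that it fixes every measure $\mu$ with $n$ atoms. If $x,y$ are joined by a unique geodesic, then $\Phi[x,y]_a$ is carried by it, by Lemma~\ref{between}. A measure $\sigma$ on a segment is determined by the function $t\mapsto\int|t-s|\,d\sigma(s)$ on that segment. So $[x,y]_a$ is fixed. Such pairs are dense, since proper subsegments of geodesics are unique. This settles $n=2$.

For $n\ge3$ choose three atoms $x_1,x_2,x_3$. For $i\ne j$, the measure $\mu$ lies between the two measures obtained by merging $x_i$ into $x_j$ and $x_j$ into $x_i$, and these are fixed. By Lemma~\ref{between}, $\Phi\mu-\mu$ is carried by $\bigcap_{i\ne j}I(x_i,x_j)$. As $X$ has no forks, this set has at most one point. Since $\Phi\mu-\mu$ has total mass zero, it vanishes. By density $\Phi=\Id$.
\end{proof}

\subsection{The exponent $p=\infty$}

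Let $M$ be a complete connected Riemannian manifold of dimension $m\ge1$. Finitely supported measures are dense in $\Prob_\infty(M)$. By Strassen's theorem \cite{Stra}, $W_\infty(\nu,\nu')\le s$ if and only if $\nu(A)\le\nu'(A^s)$ for all Borel sets $A$, where $A^s$ is the closed $s$-neighbourhood of $A$.

Let $k(\mu)$ be the supremum of all $k$ such that, for every sufficiently small $r>0$, there are measures $\nu_1^\pm,\dots,\nu_k^\pm$ within distance $r$ of $\mu$ with
\[
W_\infty(\nu_i^+,\nu_i^-)\ge\tfrac32r,\qquad W_\infty(\nu_i^+,\nu_j^-)\le r\quad(i\ne j).
\]

\begin{lemma}\label{count}
The number $k(\mu)$ is finite if and only if $\mu$ is finitely supported. Its minimum is attained only at Dirac masses.
\end{lemma}

\begin{proof}
Let $x\in\supp\mu$ and $d(x,z)=2r$, with $r$ small. Obtain $\nu^\pm$ from $\mu$ by moving the mass in $\{r<d(z,\cdot)<3r\}$ radially by $\pm r$. For small $\epsilon>0$,
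\[
\nu^-(\bar B_{r+\epsilon}(z))=\mu(\bar B_{2r+\epsilon}(z))
>\mu(\bar B_{2r-\epsilon}(z))=\nu^+(\bar B_{3r-\epsilon}(z)),
\]
so $W_\infty(\nu^+,\nu^-)=2r$. Modifications near different support points are within distance $r$ of each other. Hence $k(\mu)\ge|\supp\mu|$. Modifying one atom at a time shows in the same way that $k(\sum a_i\delta_{x_i})\ge\sum k(\delta_{x_i})$.

It remains to bound $k(\mu)$ for finitely supported $\mu$. Partition $(\supp\mu)^r$ into $L$ Borel cells of diameter less than $r/4$, with $L$ independent of small $r$. Apply Strassen's theorem with $s=5r/4$ and enlarge the resulting set to a union $A_i$ of cells. This gives $\nu_i^+(A_i)>\nu_i^-(A_i^r)$. If $A_i=A_j=A$ with $i\ne j$, then
\[
\nu_i^+(A)>\nu_i^-(A^r)\ge\nu_j^+(A)>\nu_j^-(A^r)\ge\nu_i^+(A),
\]
which is absurd. Thus $k(\mu)\le2^L$.
\end{proof}

\begin{lemma}\label{mid}
Let $\mu=\sum_{i=1}^na_i\delta_{x_i}$ have $n$ atoms and let $r>0$ be small. The pairs $\nu^\pm$ at distance $2r$ whose only midpoint is $\mu$ are exactly those of the form
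\[
\nu^\pm=\sum a_i\delta_{\exp_{x_i}(\pm rv_i)},\qquad|v_i|=1.
\]
In particular they form a space homeomorphic to $(S^{m-1})^n$.
\end{lemma}

\begin{proof}
For such a pair, the closed $r$-balls about $\exp_{x_i}(\pm rv_i)$ meet only in $x_i$, so $\mu$ is the only midpoint. Conversely, let $\mu$ be the only midpoint of $\nu^\pm$. Both measures give mass $a_i$ to $\bar B_r(x_i)$. Suppose that points $y^\pm\in\supp\nu^\pm$ in this ball satisfy $d(y^+,y^-)<2r$. Then some $q\ne x_i$ has distance less than $r$ from both, and moving a little mass from $x_i$ to $q$ gives a second midpoint. So all such pairs $y^\pm$ are antipodal on the sphere of radius $r$, which gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume that the manifolds are not points. For $p<\infty$ the theorem follows from Theorems~\ref{C} and~\ref{D}. Let $\Phi:\Prob_\infty(M)\to\Prob_\infty(N)$ be an isometry.

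\emph{Dirac masses.} The closed set of $x\in M$ for which $\Phi\delta_x$ is a Dirac mass is non-empty by Lemma~\ref{count} and open by Lemma~\ref{mid}. The same holds for $\Phi^{-1}$. So $M\cong N$, and we may assume that $M=N$ and that $\Phi$ fixes all Dirac masses. By the same two lemmas, $\Phi$ preserves finite support and the number of atoms.

\emph{Supports.} Fix positive weights $a_1,\dots,a_n$ with sum one, where $n\ge2$. For a configuration $x$ of $n$ distinct points write $\mu_x=\sum a_i\delta_{x_i}$. The function $q\mapsto W_\infty(\delta_q,\mu_x)=\max_id(q,x_i)$ is preserved by $\Phi$. If $x_i$ is the unique farthest atom from some point, then $d(\cdot,x_i)$ agrees on a non-empty open set with the distance to an atom of $\Phi\mu_x$. Since geodesics do not branch, that atom is $x_i$. Hence $\supp\Phi\mu_x=\supp\mu_x$ whenever every atom has this property. This covers $n=2$, all configurations on a circle, and all configurations close to one lying on a small geodesic sphere.

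Let $m\ge2$, and let $O\ne\emptyset$ be the interior of the set of configurations whose support is preserved. Take $o\in O$ and a configuration $u$ with $d(u_i,o_i)=r$ for all $i$. Here $r$ is small in terms of the distances between the $o_i$ and the injectivity radius near them. Then $\Phi\mu_u$ has exactly one atom $u'_i$ in each ball $\bar B_r(o_i)$. Moving a single $o_i$ directly away from $u_i$ by a small $\epsilon$ gives $\tilde o\in O$, and
\[
r+\epsilon=W_\infty(\mu_u,\mu_{\tilde o})=\max_jd(u'_j,\tilde o_j).
\]
The maximum can only be attained at $j=i$, and this forces $u'_i=u_i$. Configurations near $u$ arise in the same way from configurations near $o$, so $u\in O$. As $m\ge2$, two such steps lead from $o$ to any configuration $x$ with $\max_id(x_i,o_i)<r$. Since $r$ can be chosen locally uniformly, $O$ is closed. The configuration space is connected, so all supports are preserved.

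\emph{Weights.} Let $M\not\cong\E$. We have shown that $\Phi\mu_x=\sum b_i\delta_{x_i}$. By continuity for $W_\infty$, the $b_i$ are locally constant in $x$. Pairs of distinct points form a connected set, so $\Phi[x,y]_a=[x,y]_{\phi(a)}$ for a single function $\phi:(0,1)\to(0,1)$, with $\phi(1-a)=1-\phi(a)$. For general $n$, let all atoms other than $x_i$ approach a common point along a path of configurations. Continuity gives $b_i=\phi(a_i)$. The case $n=3$ now yields $\phi(a+b)=\phi(a)+\phi(b)$ for $a+b<1$. Hence $\phi=\Id$, and $\Phi=\Id$ by density.

\emph{The line.} Let $Q_\mu$ be the left-continuous quantile function of $\mu$, so that $W_\infty(\mu,\nu)=\|Q_\mu-Q_\nu\|_\infty$. Reparametrizing quantile functions gives a faithful isometric action of $\operatorname{Homeo}_+([0,1])$ that fixes all Dirac masses. Conversely, by the case $n=2$ above, there is a bijection $\phi$ of $(0,1)$ such that
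\[
\Phi(a\delta_x+(1-a)\delta_y)=\phi(a)\delta_x+(1-\phi(a))\delta_y\qquad(x<y).
\]
For $y=0$ and $x$ sufficiently negative, the distance from $\mu$ to $a\delta_x+(1-a)\delta_y$ is $Q_\mu(a)-x$. Therefore $Q_{\Phi\mu}\circ\phi=Q_\mu$ for all $\mu$. Taking $\mu$ uniform on $[0,1]$ shows that $\phi$ is increasing. So $\Phi$ is one of these reparametrizations.
\end{proof}

\end{document}
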